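\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Countable groups with free, ergodic, distal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a countable group to have a free, ergodic action with generalized discrete spectrum. The corresponding problem for connected groups was solved by Moore and Zimmer. An amenable group has such an action if and only if the finite-dimensional unitary dual of each non-trivial normal subgroup carries a non-trivial invariant measure that is distal. For other groups, a cohomological condition must be added. We deduce that all countable nilpotent-by-polycyclic groups have such actions, and we decide the question for wreath products with amenable lamps. We also show that the class of groups in question is $\Sig$-complete.
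\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Halmos--von Neumann theorem, in the form given to it by Mackey~\cite{Ma}, an ergodic action with discrete spectrum is an action by translations on a homogeneous space of a compact group. Hence a countable group has a faithful action of this kind exactly when it is maximally almost periodic. For a finitely generated group, this means residually finite. Zimmer~\cite{Z1,Z2} and Furstenberg~\cite{Fu} studied the larger class of actions with \emph{generalized discrete spectrum}, or \emph{distal} actions, which are built from a point by compact extensions and inverse limits. Let us call a group \emph{distally embeddable} if it has an essentially free, ergodic, distal action.

The problem of describing these groups goes back to Moore and Zimmer~\cite{MZ}, who solved it for connected groups. The answer is the class of groups of type R, nilpotent groups being the basic examples. Abels~\cite{Ab} studied the parallel problem for distal actions on compact spaces. He found a necessary condition involving finite-dimensional representations of normal subgroups, and used it to exclude the discrete $ax+b$ group over the rationals. A related problem about distal points was recently considered by Gao, Li and Li~\cite{GLL}. For groups with property~(T), every ergodic, distal action has discrete spectrum (Chifan--Peterson and Ibarluc\'ia--Tsankov; see~\cite{IT}), so such a group is distally embeddable iff it is residually finite. We know of no earlier characterization for discrete groups in general, or even for solvable ones.

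To state our results, let $N$ be a normal subgroup of a countable group $\Gamma$, and let $\widehat N_d$ be the space of classes of irreducible unitary representations of $N$ of dimension $d<\infty$. The group $\Gamma$ acts on $\widehat N_d$ by conjugation. A \emph{distal measure} on $\widehat N_d$ is an invariant, ergodic probability measure for which this action is distal. It is \emph{trivial} if it is the point mass at the trivial representation.

\begin{theorem}\label{th:amenable}
Let $\Gamma$ be a countable amenable group. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is distally embeddable.
\item For every non-trivial normal subgroup $N$ of $\Gamma$, some $\widehat N_d$ carries a non-trivial distal measure.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) holds for all groups and is a measurable counterpart of Abels's necessary condition. The point is the converse, in which the given measures are acted upon trivially by $N$. Without amenability, the converse meets an obstruction, but only in dimension $d=1$. If $X$ is a measure-preserving $\Gamma/N$-space, an equivariant map $\chi\colon X\to\widehat N_1$ is the same thing as a module homomorphism $N/[N,N]\to L^0(X,\T)$. The \emph{obstruction} of $\chi$ is the image in $H^2(\Gamma/N,L^0(X,\T))$ of the class of the extension $\Gamma/[N,N]$.

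\begin{theorem}\label{th:general}
A countable group $\Gamma$ is distally embeddable iff every non-trivial normal subgroup $N$ satisfies at least one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\widehat N_d$ carries a distal measure for some $d\geq2$.
\item There are an ergodic, distal $\Gamma/N$-system $X$ and an equivariant map $X\to\widehat N_1\setminus\{1\}$ whose obstruction vanishes.
\end{enumerate}
\end{theorem}

Condition (ii) of Theorem~\ref{th:amenable} can often be checked by algebra. Recall that a group is \emph{hypocentral} if its transfinite lower central series reaches the trivial group.

\begin{theorem}\label{th:polycyclic}
Let $\Gamma$ be a countable amenable group with a hypocentral normal subgroup $H$ such that $\Gamma/H$ is virtually polycyclic. Then $\Gamma$ is distally embeddable. In particular, every countable nilpotent-by-polycyclic group is distally embeddable.
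\end{theorem}

This covers all finitely generated center-by-metabelian groups. By Hall~\cite{Ha}, such a group can contain the rationals, and so need not be residually finite.

Gruenberg~\cite{Gr} proved that if $B$ is infinite, the wreath product $A\wr B$ is residually finite iff $A$ and $B$ are residually finite and $A$ is abelian. In the distal version of his theorem, the amenability of $B$ enters the answer.

\begin{theorem}\label{th:wreath}
Let $A$ be a countable amenable group and let $B$ be a countably infinite group. Then $A\wr B$ is distally embeddable iff the following three conditions hold:
\begin{enumerate}
\item $B$ is distally embeddable;
\item $A$ is hypocentral;
\item $A$ is abelian or $B$ is amenable.
\end{enumerate}
\end{theorem}

For example, if $D$ is the dihedral group of order $8$, then $D\wr\Z$ is distally embeddable, while $S_3\wr\Z$ and $D\wr\mathbf F_2$ are not. The proof shows that $D\wr B$ satisfies condition (ii) of Theorem~\ref{th:amenable} whenever $B$ is distally embeddable. Thus every non-amenable, distally embeddable group has an extension with locally finite kernel for which the obstruction in Theorem~\ref{th:general} cannot be ignored.

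Our criteria still mention distal actions, on spaces determined by the group, and one could hope for an elementary algebraic condition in their place. The last theorem shows that no Borel, analytic or coanalytic condition will do.

\begin{theorem}\label{th:complexity}
In the space of marked countable groups, the set of distally embeddable groups is $\Sig$-complete under Borel reductions. The reductions can be chosen with values in finitely generated, (locally finite)-by-cyclic groups.
\end{theorem}

This should be compared with the theorem of Beleznay and Foreman~\cite{BF} that the distal transformations form a complete coanalytic set.

We do not treat non-discrete groups or Abels's topological problem. For non-amenable groups, we have no general method for deciding condition (b) above, and we do not know the answer to the following.

\begin{question}
Is every countable, distally embeddable group sofic?
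\end{question}

Section~\ref{sec:basic} collects what we need about distal systems. Theorem~\ref{th:general} is proved in Section~\ref{sec:normal}, and Theorems~\ref{th:amenable} and~\ref{th:polycyclic} in Section~\ref{sec:amenable}. Sections~\ref{sec:wreath} and~\ref{sec:complexity} are devoted to Theorems~\ref{th:wreath} and~\ref{th:complexity}, respectively. The appendix verifies an approximation property of distal systems that is used in Section~\ref{sec:wreath}.

\section{Some preliminaries on distal systems}\label{sec:basic}

Throughout, $\Gamma$ is countable. A \emph{$\Gamma$-system} is a measure-preserving Borel action on a standard probability space $(X,\mu)$. Identities between functions, as well as freeness and equivariance, are understood almost everywhere. A \emph{cocycle} is a Borel map $c\colon\Gamma\times X\to K$ with $c(\gamma\delta,x)=c(\gamma,\delta x)c(\delta,x)$. If $K$ is a compact metrizable group and $K_0$ is a closed subgroup, the \emph{skew product} $X\times_cK/K_0$ is given by $\gamma(x,v)=(\gamma x,c(\gamma,x)v)$.

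It is convenient to define distality without assuming ergodicity.

\begin{defn}
A \emph{tower} on a system $X$ is a family $(f_\alpha)_{\alpha<\eta}$ of bounded Borel maps $f_\alpha\colon X\to\C^{d_\alpha}$, indexed by a countable ordinal, such that for all $\alpha$ and $\gamma$,
\[
f_\alpha(\gamma x)=u_{\alpha,\gamma}(x)f_\alpha(x),
\]
where $u_{\alpha,\gamma}\colon X\to U(d_\alpha)$ is measurable with respect to $(f_\beta)_{\beta<\alpha}$. The system is \emph{distal} if its $\sigma$-algebra is generated, modulo null sets, by a tower.
\end{defn}

By induction, every initial segment of a tower generates a factor. For ergodic systems, the definition agrees with the usual one. Indeed, a compact extension is generated by countably many finitely generated invariant modules. Each of them has a bounded orthonormal basis over the base, which $\Gamma$ transforms by unitary matrices \cite[Section~3]{IT}. Conversely, adjoining $f_\alpha$ gives a compact extension, since the polynomials of a given degree in $f_\alpha$ and $\overline{f_\alpha}$ span a finitely generated invariant module.

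We use two standard results; see \cite{Z1,Z2} or \cite[Chapters~9 and~10]{Gl}.

\begin{fact}\label{f:standard}
Let $X$ be an ergodic, distal system.
\begin{enumerate}
\item Every factor of $X$ is distal.
\item $X$ is obtained from the one-point system in countably many steps, by taking a skew product $Y\times_cK/K_0$ at successor ordinals and the inverse limit at limit ordinals.
\end{enumerate}
\end{fact}

Directly from the definition, distality is preserved by countable products and by restriction to subgroups. By the Peter--Weyl theorem, it is preserved by skew products $X\times_cK$. Almost every ergodic component of a distal system is distal, because on a conull Borel set a generating tower separates points and satisfies its defining identities.

Let $\Rad(\Gamma)$ be the normal subgroup of the elements that act trivially on all distal $\Gamma$-systems.

\begin{lemma}\label{l:radical}
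The group $\Gamma/\Rad(\Gamma)$ has a free, ergodic, distal action. In particular, $\Gamma$ is distally embeddable iff $\Rad(\Gamma)=1$.
\end{lemma}
\begin{proof}
For every $\gamma\notin\Rad(\Gamma)$, choose a distal system on which $\gamma$ acts non-trivially. Take the product of these systems, each repeated infinitely often. Every $\gamma\notin\Rad(\Gamma)$ has a null set of fixed points in the product, so almost every ergodic component is as required.
\end{proof}

It follows that residually finite groups, and subgroups of distally embeddable groups, are distally embeddable.

Distal measures are defined on any standard Borel $\Gamma$-space as in the introduction. By Fact~\ref{f:standard}, the image of a distal measure under an equivariant map is a distal measure. Finite-valued correspondences are just as good.

\begin{lemma}\label{l:finite}
Let $Y$ be an ergodic, distal system and let $\Omega$ be a standard Borel $\Gamma$-space. Let $F\subseteq Y\times\Omega$ be a Borel set whose sections are finite, satisfy $F(\gamma y)=\gamma F(y)$, and are non-empty on a set of positive measure. Then $\Omega$ carries a distal measure.
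\end{lemma}
\begin{proof}
By ergodicity, $F(y)$ has constant size $k\geq1$. Choose a Borel enumeration $\omega_1(y),\dots,\omega_k(y)$ of it. The equation $\gamma\omega_i(y)=\omega_{c(\gamma,y)i}(\gamma y)$ defines a cocycle with values in $S_k$. The map $(y,p)\mapsto\omega_{p(1)}(y)$ from $Y\times_cS_k$ to $\Omega$ is equivariant, and we push forward an ergodic component.
\end{proof}

\section{Finite-dimensional representations of normal subgroups}\label{sec:normal}

We identify a finite-dimensional unitary representation of $N$, up to equivalence, with its character. The characters of dimension $d$ form a compact subset of $\C^N$, the image of $\Hom(N,U(d))$, and $\widehat N_d$ is relatively open in it. The action of $\Gamma$ is $(\gamma\chi)(n)=\chi(\gamma^{-1}n\gamma)$. An irreducible $\chi$ is a constituent of $\psi$ iff $\psi-\chi$ is zero or a character, so this relation is Borel.

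We say that $n_k\to1$ \emph{on $X$} if $f\circ n_k\to f$ in $L^2(X)$ for all $f\in L^2(X)$. The next proposition examines the first level of a tower that is moved by a normal subgroup.

\begin{prop}\label{p:first}
Let $X$ be an ergodic, distal $\Gamma$-system on which a normal subgroup $N$ acts non-trivially. There are a distal factor $Y$, on which $N$ acts trivially, and a cocycle $c\colon\Gamma\times Y\to U(m)$ with the following properties.
\begin{enumerate}
\item For almost every $y$, the map $\sigma_y(n)=c(n,y)$ is a non-trivial representation of $N$, and
\begin{equation}\label{eq:conj}
\sigma_{\gamma y}(\gamma n\gamma^{-1})=c(\gamma,y)\sigma_y(n)c(\gamma,y)^{-1}.
\end{equation}
\item The function $\ell(n)=\int\|\sigma_y(n)-1\|\,dy$ on $N$ is symmetric, subadditive, invariant under conjugation by $\Gamma$, and not identically zero. If $n_k\to1$ on $X$, then $\ell(n_k)\to0$.
\end{enumerate}
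Consequently, some $\widehat N_d$ carries a non-trivial distal measure.
\end{prop}
\begin{proof}
Take a generating tower and let $f=f_\alpha$ be its first member that is not $N$-invariant. Let $Y$ be the factor generated by the preceding members, and write $y$ for the image of $x$ in $Y$. The matrix $M=\E(ff^*\mid Y)$ satisfies
\[
M(\gamma y)=u_{\alpha,\gamma}(y)M(y)u_{\alpha,\gamma}(y)^*.
\]
Hence it has constant rank $m$, and $u_{\alpha,\gamma}(y)$ maps the range of $M(y)$ onto that of $M(\gamma y)$. Moreover, $f(x)$ lies in the range of $M(y)$. Choose a Borel family of isometries $J(y)$ from $\C^m$ onto these ranges, and set
\[
g(x)=J(y)^*f(x),\qquad c(\gamma,y)=J(\gamma y)^*u_{\alpha,\gamma}(y)J(y).
\]
Then $g(\gamma x)=c(\gamma,y)g(x)$, and $M'=\E(gg^*\mid Y)$ is invertible. A $Y$-measurable matrix that annihilates $g$ is therefore zero, which gives the cocycle identity. As $N$ acts trivially on $Y$, this identity shows that $\sigma_y$ is a representation satisfying \eqref{eq:conj}. Finally,
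\[
\|f\circ n-f\|_2^2=\int\tr\big((\sigma_y(n)-1)M'(y)(\sigma_y(n)-1)^*\big)\,dy.
\]
Thus $\sigma_y$ is non-trivial on a set of positive measure, hence almost everywhere. The same formula shows that $n_k\to1$ on $X$ implies $\sigma_y(n_k)\to1$ in measure. This proves (i) and (ii).

For the last assertion, apply Lemma~\ref{l:finite} to the set $F_d(y)$ of non-trivial irreducible constituents of $\sigma_y$ of dimension $d$, for a suitable $d$.
\end{proof}

In the other direction, representations of dimension at least $2$ always produce compact extensions.

\begin{lemma}\label{l:projective}
If $N=\Rad(\Gamma)$ and $d\geq2$, then $\widehat N_d$ carries no distal measure.
\end{lemma}
\begin{proof}
Choose, in a Borel way, a representation $\sigma_\chi\colon N\to U(d)$ with character $\chi$. This is possible because a continuous surjection between compact metrizable spaces has a Borel section. By Schur's lemma, for $\chi\in\widehat N_d$ there is a unique $c(\gamma,\chi)\in PU(d)$ that conjugates $\sigma_\chi(n)$ to $\sigma_{\gamma\chi}(\gamma n\gamma^{-1})$ for all $n\in N$. Uniqueness implies that $c$ is a Borel cocycle, and that $c(n,\chi)$ is the class of $\sigma_\chi(n)$ when $n\in N$.

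Given a distal measure, the system $\widehat N_d\times_cPU(d)$ is distal, so $N$ acts trivially on it. Then almost every $\sigma_\chi$ is scalar, contrary to irreducibility.
\end{proof}

In dimension $1$, we use the inflation--restriction sequence. It says that the obstruction of an equivariant map $x\mapsto\chi_x\in\widehat N_1$ vanishes iff there is a cocycle $c\colon\Gamma\times X\to\T$ such that
\begin{equation}\label{eq:extend}
c(n,x)=\chi_x(n)\qquad\text{for all }n\in N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $N=\Rad(\Gamma)$. It fails (a) by Lemma~\ref{l:projective}. It also fails (b), since otherwise it would act non-trivially on the distal system $X\times_c\T$, with $c$ as in \eqref{eq:extend}. So the condition of the theorem forces $\Rad(\Gamma)=1$.

Conversely, let $\Gamma$ be distally embeddable and let $N\neq1$ be normal. Apply Proposition~\ref{p:first} to a free, ergodic, distal system. If $F_d(y)$ is non-empty on a set of positive measure for some $d\geq2$, then Lemma~\ref{l:finite} gives (a).

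Otherwise, $F_1(y)\neq\emptyset$ almost everywhere. Given $y$, choose $\chi\in F_1(y)$ uniformly at random, and then a uniformly random line $L$ in the $\chi$-eigenspace of $\sigma_y$. By \eqref{eq:conj}, the law of $(y,L)$ is invariant under $\gamma(y,L)=(\gamma y,c(\gamma,y)L)$, and $N$ acts trivially on the resulting system. This system is distal: append to a tower for $Y$ the orthogonal projection onto $L$, regarded as a vector in $\C^{m^2}$.

For $x=(y,L)$, choose a unit vector $w(x)\in L$ in a Borel way. The equation $c(\gamma,y)w(x)=c'(\gamma,x)w(\gamma x)$ defines a $\T$-valued cocycle $c'$, whose restriction to $N$ is the non-trivial character by which $N$ acts on $L$. Passing to an ergodic component gives (b).
\end{proof}

\section{Amenable groups}\label{sec:amenable}

By the theorem of Ornstein and Weiss~\cite{OW}, a free, ergodic system of an infinite amenable group has, on an invariant conull set, the same orbits as a single aperiodic transformation. Since hyperfinite equivalence relations have no second cohomology~\cite{FM}, this removes the obstruction. We give the short argument explicitly.

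\begin{lemma}\label{l:vanish}
Suppose that $Q=\Gamma/N$ is amenable and that $X$ is a free, ergodic $Q$-system. Then every equivariant map $\chi\colon X\to\widehat N_1$ has a cocycle satisfying \eqref{eq:extend}.
\end{lemma}
\begin{proof}
If $Q$ is finite, then $X$ is a single orbit $Qx_0$. Choose $s(x)\in\Gamma$ with $s(x)x_0=x$, and put $c(\gamma,x)=\chi_{x_0}\big(s(\gamma x)^{-1}\gamma s(x)\big)$.

If $Q$ is infinite, let $S$ be a transformation with the same orbits, and choose a Borel map $t\colon X\to\Gamma$ with $Sx=t(x)x$. Define $t_k\colon X\to\Gamma$ for $k\in\Z$ by $t_1=t$ and $t_{l+k}(x)=t_l(S^kx)t_k(x)$, so that $S^kx=t_k(x)x$. For each $(\gamma,x)$, there is a unique $k$ with $\gamma x=S^kx$. By freeness, $\gamma=t_k(x)n$ with $n\in N$. Put $c(\gamma,x)=\chi_x(n)$. If also $\gamma'=t_l(\gamma x)n'$, then
\[
\gamma'\gamma=t_{l+k}(x)\cdot\big(t_k(x)^{-1}n't_k(x)\big)n.
\]
By equivariance, $\chi_x(t_k(x)^{-1}n't_k(x))=\chi_{\gamma x}(n')$. Hence $c$ is a cocycle, and it satisfies \eqref{eq:extend}.
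\end{proof}

Theorem~\ref{th:amenable} is a consequence of the following description of the radical.

\begin{theorem}
If $\Gamma$ is amenable, then $\Rad(\Gamma)$ is the largest normal subgroup $N$ such that no $\widehat N_d$ carries a non-trivial distal measure.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:first}, a normal subgroup with this property acts trivially on the system of Lemma~\ref{l:radical}, so it is contained in $\Rad(\Gamma)$.

Now let $N=\Rad(\Gamma)$, and let $\nu$ be a distal measure on $\widehat N_d$. By Lemma~\ref{l:projective}, $d=1$. Take the product of $(\widehat N_1,\nu)$ with the system of Lemma~\ref{l:radical}. Almost every ergodic component $X$ of this product is a free, distal $\Gamma/N$-system that projects onto $\nu$. Lemma~\ref{l:vanish}, applied to the projection $\chi$, gives a cocycle $c$ with \eqref{eq:extend}. As $X\times_c\T$ is distal, $N$ acts trivially on it. Therefore $\chi_x=1$ almost everywhere, and $\nu$ is trivial.
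\end{proof}

For the next proof we need the theorem of Jategaonkar~\cite{Ja} and Roseblade~\cite{Ro}: if $Q$ is virtually polycyclic, then the submodules of finite index of any finitely generated $\Z[Q]$-module intersect in $0$.

\begin{proof}[Proof of Theorem~\ref{th:polycyclic}]
Let $Q=\Gamma/H$, and let $N\neq1$ be normal in $\Gamma$. We check condition (ii) of Theorem~\ref{th:amenable}. Suppose first that the image of $N$ in $Q$ is non-trivial. As $Q$ is residually finite, $N$ has non-trivial image in a finite quotient of $\Gamma$. This gives a non-trivial irreducible representation of $N$ with finite $\Gamma$-orbit, and the uniform measure on the orbit is distal.

Suppose now that $N\leq H$. Then $[N,H]\neq N$, for otherwise $N$ would lie in every term of the lower central series of $H$. Thus $N/[N,H]$ is a non-zero $\Z[Q]$-module. Choose a non-zero element of it, and divide by a submodule that is maximal among those not containing this element. We obtain a module $W$ and a non-zero $a\in W$ that belongs to every non-zero submodule.

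A finitely generated submodule of $W$ has a submodule of finite index that omits $a$, and this submodule must be $0$. Hence $W$ is an increasing union of finite submodules. Take a character of $W$ that is non-trivial at $a$. Its orbit closure is an inverse limit of finite, transitive $Q$-sets and does not contain the trivial character. The invariant measure on this orbit closure is a non-trivial distal measure on $\widehat N_1$.
\end{proof}

\section{Wreath products}\label{sec:wreath}

In this section, $\Gamma=A\wr B=L\rtimes B$, where $L=A^{(B)}$ and $B$ is infinite. For $a\in A$ and $b\in B$, we write $a_b$ for the copy of $a$ at the site $b$, and we identify $A$ with its copy at the identity.

\subsection{Sufficiency}

Assume that $A$ is hypocentral, with lower central series $(A_\alpha)$, and that $B$ has a free, ergodic, distal system $X$. We claim that $\Gamma$ satisfies condition (ii) of Theorem~\ref{th:amenable}.

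Let $N\neq1$ be normal. If $N\not\leq L$, then $N$ acts non-trivially on $X$, and Proposition~\ref{p:first} applies. Otherwise, there is $\beta$ such that $N$ is contained in $A_\beta^{(B)}$ but not in $A_{\beta+1}^{(B)}$. The group $V=(A_\beta/A_{\beta+1})^{(B)}$ is abelian, and $\Gamma$ acts on it through $B$. Choose
\begin{itemize}
\item a non-trivial element $v$ of the image of $N$ in $V$;
\item a site $b_0$ and a character $\theta$ of $A_\beta/A_{\beta+1}$ with $\theta(v(b_0))\neq1$;
\item using freeness, a non-null set $E\subseteq X$ whose translates $bE$, for $b$ in the support of $v$, are disjoint.
\end{itemize}
The formula
\[
\chi_x(w)=\prod_{b\,:\,x\in bE}\theta(w(b))\qquad(w\in V)
\]
defines an equivariant family of characters of $V$, and $\chi_x(v)\neq1$ for $x\in b_0E$. Pulling back to $N$ proves the claim.

If $A$ and $B$ are amenable, it follows from Theorem~\ref{th:amenable} that $\Gamma$ is distally embeddable. If $A$ is abelian, then $V=L$, and $c(wb,x)=\chi_{bx}(w)$ is a cocycle. The element $v$, which can be any non-trivial element of $L$, acts non-trivially on $X\times_c\T$. Since $\Rad(\Gamma)\leq L$, we again get $\Rad(\Gamma)=1$.

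\subsection{Necessity of the first two conditions}

Assume that $\Gamma$ is distally embeddable. Then so is its subgroup $B$. Let $P$ be the final term of the lower central series of $A$, so that $[P,A]=P$, and let $N=P^{(B)}$. By Proposition~\ref{p:first}, to prove that $P=1$ it suffices to show that every distal measure $\nu$ on $\widehat N_d$ is trivial.

In an irreducible representation of $N$ of dimension $d$, the copies of $P$ generate commuting $*$-algebras, which together generate $M_d(\C)$. Each of them has trivial center, so all but finitely many consist of scalars. The finite set of exceptional sites depends equivariantly on the representation. Since $B$ is infinite, this set is empty $\nu$-almost surely. Hence $d=1$, and $\nu$ is a measure on $(\widehat P_1)^B$.

On this system $a_b$ changes only the coordinate $b$, so $a_b\to1$ as $b\to\infty$. Suppose that $L$ acts non-trivially, and let $\ell$ be given by Proposition~\ref{p:first} for $L$. Then $\ell(a_b)$ does not depend on $b$ and tends to $0$. Thus $\ell$ vanishes on a generating set of $L$, a contradiction. So $\nu$-almost every character is $L$-invariant, which means that it is trivial on $[N,L]=N$.

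\subsection{Non-amenable base groups}

It remains to prove the following proposition, in which $A$ need not be amenable.

\begin{prop}\label{p:nonamenable}
If $A$ is non-abelian and $B$ is non-amenable, then $A\wr B$ is not distally embeddable.
\end{prop}

We will compare two estimates for the powers of an operator built from a random walk on $B$. For this we need to know that the walk rarely repeats a site.

\begin{lemma}\label{l:range}
Let $\nu$ be a symmetric probability measure on $B$ whose convolution operator on $\ell^2(B)$ has norm $\rho\leq1/12$. Let $b_1,b_2,\dots$ be the right random walk with step distribution $\nu$, and let $r_n=n-|\{b_1,\dots,b_n\}|$. Then $\E\,2^{r_n}\leq(1+12\rho)^n$.
\end{lemma}
\begin{proof}
Since $\nu^{*m}\leq\rho^m$ pointwise, the series $G=\sum_{m\geq0}6^m\nu^{*m}$ converges. It satisfies $G*\nu\leq G/6$ and $(G*\nu)(1)\leq2\rho$. Put $u_n=\sum_{i<n}G(b_i^{-1}b_n)$ and $w_n=1+6u_n$. Then
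\[
\E(w_{n+1}\mid b_1,\dots,b_n)=1+6\sum_{i\leq n}(G*\nu)(b_i^{-1}b_n)\leq1+u_n+12\rho.
\]
The right-hand side is always at most $(1+12\rho)w_n$. If $b_n$ has been visited before, then $u_n\geq1$, and the right-hand side is at most $3u_n\leq w_n/2$. Therefore $Z_n=2^{r_{n-1}}w_n$ satisfies $\E Z_{n+1}\leq(1+12\rho)\E Z_n$. As $Z_1=1$ and $2^{r_n}\leq Z_{n+1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonamenable}]
Suppose that $X$ is a free, ergodic, distal $\Gamma$-system, and view the elements of $\Gamma$ as unitary operators on $L^2(X)$. Choose $a,a'\in A$ with $z=aa'a^{-1}a'^{-1}\neq1$. Set
\[
\Delta=2-z-z^{-1},\qquad t=1/144,\qquad h=1+t\Delta.
\]
Then $1\leq h\leq37/36$, and in particular $\|h\|^8\leq2$. Let $U_1=a$, $U_2=a'$ and $U_3=aa'$. Let $U$ be a random element equal to $1$ with probability $1/2$, and to each of the six terms $U_i^{\pm1}$ with probability $1/12$. Put $k=hUh$.

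\emph{Step 1: an estimate at one site.} We claim that
\begin{equation}\label{eq:site}
\|\E(k\otimes k^*)\|\leq1.
\end{equation}
Let $R=\E(U\otimes U^{-1})$ and $V_i=U_i\otimes U_i^{-1}$. Then $0\leq R\leq1$, and
\[
\langle(1-R)\eta,\eta\rangle=\frac1{12}\sum_{i=1}^3\|V_i\eta-\eta\|^2.
\]
We have $V_3V_1^{-1}V_2^{-1}=z\otimes1$ and $V_3^{-1}V_1V_2=1\otimes z$. Consequently, each of $\Delta_1=\Delta\otimes1$ and $\Delta_2=1\otimes\Delta$ is at most $36(1-R)$. Since $\E(k\otimes k^*)=(h\otimes h)R(h\otimes h)$,
\[
0\leq\E(k\otimes k^*)\leq(1+t\Delta_1)^2(1+t\Delta_2)^2\Big(1-\frac{\Delta_1+\Delta_2}{72}\Big)\leq1.
\]
The last inequality follows from $1+s\leq e^s$ by functional calculus.

\emph{Step 2: the upper bound.} By Kesten's criterion~\cite{Kes}, some finitely supported, symmetric probability measure on $B$ has convolution norm less than $1$. Taking a convolution power, we obtain such a measure $\kappa$ for which the norm $\rho$ of $\nu=\kappa*\kappa$ satisfies $12\rho<t$. Let $m=gkg'$, where $g$ and $g'$ have law $\kappa$ and the three factors are independent. On the Hilbert--Schmidt operators, define
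\[
\Theta(\xi)=\E(m\xi m^*).
\]
As $m$ and $m^*$ have the same law, $\Theta$ is self-adjoint.

A product of $n$ independent copies of $m$ can be written as $Kg$, where $g\in B$ and
\[
K=(b_1k_1b_1^{-1})\cdots(b_nk_nb_n^{-1}).
\]
Here $(b_i)$ is a random walk with step distribution $\nu$, and the $k_i$ are copies of $k$, independent of one another and of $(b_i)$ and $g$. Write $\E'$ for the expectation over the $k_i$ alone.

Operators at different sites commute, so $K=\prod_bK_b$, where $K_b$ collects the factors with $b_i=b$. By independence, $\E'(K\otimes K^*)=\prod_b\E'(K_b\otimes K_b^*)$. By \eqref{eq:site}, a site visited once contributes a factor of norm at most $1$. A site visited $j\geq2$ times contributes a factor of norm at most $\|h\|^{4j}\leq2^{j-1}$. Hence $\|\E'(K\otimes K^*)\|\leq2^{r_n}$.

We now use partial transposition, a device familiar from multiplicativity estimates for quantum channels~\cite{Mo}. For operators $\xi=\varphi\varphi'^*$ and $\zeta=\psi\psi'^*$ of rank one,
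\[
\langle K\xi K^*,\zeta\rangle=\big\langle(K\otimes K^*)(\varphi\otimes\psi'),\,\psi\otimes\varphi'\big\rangle.
\]
By the singular value decomposition, $|\E'\langle K\xi K^*,\zeta\rangle|\leq2^{r_n}\|\xi\|_1\|\zeta\|_1$ for all $\xi,\zeta$ of finite rank, where $\|\cdot\|_1$ is the trace norm. Apply this to $g\xi g^{-1}$ and $\xi$, and use Lemma~\ref{l:range}. For every $\xi$ of finite rank, we obtain
\begin{equation}\label{eq:upper}
|\langle\Theta^n\xi,\xi\rangle|\leq\|\xi\|_1^2\,(1+12\rho)^n.
\end{equation}

\emph{Step 3: the lower bound.} By Proposition~\ref{p:appendix}, there are operators $\xi_j$ of finite rank with $\|\xi_j\|_2=1$ such that $\|\gamma\xi_j-\xi_j\gamma\|_2\to0$ for all $\gamma\in\Gamma$, and $\langle z\xi_j,\xi_j\rangle\to0$. For each of the finitely many values of $m$, we get, using $h\geq1$,
\begin{align*}
\langle m\xi_jm^*,\xi_j\rangle&=\langle m\xi_j,\xi_jm\rangle=\|hUh\xi_j\|_2^2+o(1)\\
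&\geq\langle h\xi_j,\xi_j\rangle+o(1)=1+2t+o(1).
\end{align*}
Fix $j$ such that $\xi=\xi_j$ satisfies $\langle\Theta\xi,\xi\rangle\geq1+t$. By Jensen's inequality, $\langle\Theta^n\xi,\xi\rangle\geq(1+t)^n$ for all even $n$. For large $n$, this contradicts \eqref{eq:upper}.
\end{proof}

This completes the proof of Theorem~\ref{th:wreath}.

\section{The complexity of distal embeddability}\label{sec:complexity}

A \emph{marked group} is a quotient $\mathbf F_\infty/M$, identified with the point $M$ of $2^{\mathbf F_\infty}$. Our reference for descriptive set theory is~\cite{Ke}.

\subsection{The upper bound}

Every system is a factor of an action on $[0,1]$ with Lebesgue measure. By Lemma~\ref{l:radical}, the group $\mathbf F_\infty/M$ is therefore distally embeddable iff there are an action of $\mathbf F_\infty$ on $[0,1]$, a linear order $\prec$ on $\N$, bounded vector-valued functions $f_i$, and unitary-valued functions $u_{i,\gamma}$ such that:
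\begin{itemize}
\item $f_i\circ\gamma=u_{i,\gamma}f_i$ for all $i$ and $\gamma$;
\item $u_{i,\gamma}$ is an $L^2$-limit of polynomials, with coefficients in $\mathbf Q(\sqrt{-1})$, in the coordinates of $f_j$ and $\overline{f_j}$ for $j\prec i$;
\item $M=\{\gamma:f_i\circ\gamma=f_i\text{ for all }i\}$;
\item $\prec$ is a well-order.
\end{itemize}
The first three conditions are Borel and the last is coanalytic. Hence the set of distally embeddable groups is $\Sig$.

\subsection{Actions associated with trees}

Let $V=(\Z/2)^{\N^{<\N}}$, with unit vectors $\delta_s$. Consider symbols $\tau_s$ for $s\in\N^{<\N}$ and $e_s$ for $s\neq\emptyset$. Each tree $T\subseteq\N^{<\N}$ defines an action $\alpha_T$ on $V$ of the free group on these symbols:
\begin{itemize}
\item $\tau_s$ is translation by $\delta_s$;
\item if $s\in T$, then $e_s$ adds the coordinate at $s$ to the coordinate at the parent of $s$;
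\item if $s\notin T$, then $e_s$ acts trivially.
\end{itemize}

\begin{lemma}\label{l:tree}
If $T$ is well-founded, then $\alpha_T$ is distal with respect to Haar measure. If $T$ is ill-founded, then $\alpha_T$ has no distal measure.
\end{lemma}
\begin{proof}
In the first case, well-order $\N^{<\N}$ so that every $s\in T$ precedes its proper initial segments. The functions $v\mapsto(-1)^{v_s}$ then form a generating tower.

In the second case, let $s_0=\emptyset,s_1,s_2,\dots$ be a branch. The translations by the $\delta_{s_j}$ generate a normal subgroup of the image of $\alpha_T$, which acts freely on $V$. Suppose that there is a distal measure, and let $\ell$ be given by Proposition~\ref{p:first} for this subgroup. Applying $e_{s_k},e_{s_{k-1}},\dots$ in turn shows that $\delta_{s_k}$ is conjugate to $\delta_{s_k}+\dots+\delta_{s_j}$ for every $j\leq k$. Therefore $\ell(\delta_{s_j})\leq2\ell(\delta_{s_k})$ for $j<k$. But the translations by $\delta_{s_k}$ tend to $1$ on $V$ as $k\to\infty$. Hence $\ell=0$, a contradiction.
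\end{proof}

Let $G$ be the quotient of the free group by the intersection of the kernels of all the $\alpha_T$. Any $k$ symbols involve at most $2k$ coordinates, and they act in at most $2^k$ different ways as $T$ varies. They therefore generate a subgroup of $G$ whose order is bounded in terms of $k$. Each of these ways is realized by a finite tree, so $G$ is distally embeddable by Lemmas~\ref{l:tree} and~\ref{l:radical}.

\subsection{Locally finite groups}

Let $P\subseteq2^\N$ be a $\Sig$ set, and write $P=\{p:\exists q\ (p,q)\in C\}$ with $C\subseteq2^\N\times2^\N$ coanalytic. Replacing $C$ by a countable union of its translates, we may assume that it is invariant under finite changes of $q$. There is a continuous map $(p,q)\mapsto T(p,q)$ to the space of trees such that $(p,q)\in C$ iff $T(p,q)$ is well-founded \cite[Section~32]{Ke}.

For each $p$, let $G$ act on the Cantor space $\Omega=2^\N\times V$ by $g(q,v)=(q,\alpha_{T(p,q)}(g)v)$. Let $N$ be the group of continuous maps from $\Omega$ to the alternating group $A_5$, and put $\Gamma_p=N\rtimes G$. The underlying set of $\Gamma_p$ does not depend on $p$. By compactness, the product of two given elements is a locally constant function of $p$.

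\begin{prop}\label{p:reduction}
The group $\Gamma_p$ is distally embeddable iff $p\in P$.
\end{prop}
\begin{proof}
Suppose that $p\in P$. Since $G$ is distally embeddable, $\Rad(\Gamma_p)\leq N$. If $(p,q)\in C$, then $\{q\}\times V$ with Haar measure is distal. So is its skew product by the $A_5$-valued cocycle $c(fg,\omega)=f(g\omega)$, where $f\in N$ and $g\in G$. The set of such $q$ is dense, so every non-trivial $f\in N$ acts non-trivially on one of these skew products. Thus $\Rad(\Gamma_p)=1$.

Conversely, suppose that $\Gamma_p$ is distally embeddable, so that some $\widehat N_d$ carries a non-trivial distal measure. Define the \emph{support} of $\sigma\in\widehat N_d$ as the set of $\omega\in\Omega$ such that, for every clopen $O\ni\omega$, the representation $\sigma$ is non-trivial on the maps supported in $O$. By compactness, a non-trivial $\sigma$ has non-empty support. If the support contains $k$ points, then $\sigma$ is non-trivial on each factor of a subgroup $A_5^k$, and is therefore injective on it. Then $(\Z/2)^k$ embeds in $U(d)$, so $k\leq d$.

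By Lemma~\ref{l:finite}, $\Omega$ carries a distal measure for $G$. Being ergodic, this measure is concentrated on a single fiber $\{q\}\times V$. By Lemma~\ref{l:tree}, $T(p,q)$ is well-founded, so $p\in P$.
\end{proof}

\subsection{Finitely generated groups}

We finish with a variant of the wreath product embedding of B.~H.~Neumann and H.~Neumann~\cite{NN}, carried out over a rotation.

The group $\Gamma_p$ is generated by the $\tau_s$, the $e_s$, and the maps that equal a given involution of $A_5$ on a clopen set and $1$ elsewhere. List these generators as $g_0,g_1,\dots$, and note that $g_n^2=1$. Any $k$ of them generate a group of order bounded in terms of $k$. Indeed, this is true of the image in $G$, so only boundedly many translates of the clopen sets occur.

Let $\Lambda=\Gamma_p^5\rtimes A_5$, where $A_5$ permutes the coordinates, and let $\tilde g_n=(g_n,1,1,1,1)$. Let $\Z$ act on $\R/\Z$ by an irrational rotation, and let $\mathcal B$ be the Boolean algebra generated by the translates of $I=[0,1/2)$. Choose disjoint, non-empty sets $I_n\in\mathcal B$. Let $F\colon\R/\Z\to\Lambda$ equal $\tilde g_n$ on $I_n$ and $1$ elsewhere. Define $E_p\leq L^0(\R/\Z,\Lambda)\rtimes\Z$ as the group generated by $\Z$, by $F$, and by the $A_5$-valued maps that are constant on $I$ and on its complement.

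A word in these finitely many generators is trivial iff its image in $\Z$ is trivial and countably many words, which do not depend on $p$, are trivial in $\Lambda$. Thus $p\mapsto E_p$ is Borel. Any finite set of translates of the generating maps takes its values, at each point, in a subgroup of bounded order, and so generates a finite group. Hence $E_p$ is (locally finite)-by-cyclic.

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
By Proposition~\ref{p:reduction}, it remains to show that $E_p$ is distally embeddable iff $\Gamma_p$ is.

We first show that $E_p$ contains $\Gamma_p$. Consider the sets $J$ such that $E_p$ contains every map equal to an element of $A_5$ on $J$ and to $1$ elsewhere. This family is closed under translations and complements, and also under intersections because $A_5$ is perfect. So it contains $\mathcal B$. Conjugating by $F$ gives the corresponding maps with values in $\tilde g_nA_5\tilde g_n^{-1}$, for all $J\in\mathcal B$ contained in $I_n$. The circle is a finite disjoint union of translates of such sets $J$. Therefore $E_p$ contains the constant maps with values in $\tilde g_nA_5\tilde g_n^{-1}$. Taking $s\in A_5$ with $s(1)=2$, we find in $E_p$ the constants
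\[
\tilde g_ns\tilde g_n^{-1}s^{-1}=(g_n,g_n,1,1,1),
\]
which generate a copy of $\Gamma_p$.

Conversely, let $X$ be a free, distal $\Gamma_p$-system. The natural action of $\Lambda$ on $X^5$ is faithful. It is also distal, as one sees by evaluating each member of a tower on all five coordinates at once. Let $E_p$ act on $\R/\Z\times X^5$, with $\Z$ rotating the first coordinate and a map $\varphi$ acting by $(\theta,x)\mapsto(\theta,\varphi(\theta)x)$. This action is faithful. The function $e^{2\pi i\theta}$, followed by the tower of $X^5$, is a generating tower. Thus $\Rad(E_p)=1$.
\end{proof}

\appendix

\section{Almost invariant operators}

The following is a form of the weak compactness of distal actions, in the sense of Ozawa and Popa~\cite{OP}. We make no claim of novelty, and give a proof of the precise statement used above.

\begin{prop}\label{p:appendix}
Let $X$ be a free, ergodic, distal $\Gamma$-system. There are operators $\xi_j$ of finite rank on $L^2(X)$, with $\|\xi_j\|_2=1$, such that $\|\gamma\xi_j-\xi_j\gamma\|_2\to0$ for all $\gamma$ and $\langle\gamma\xi_j,\xi_j\rangle\to0$ for all $\gamma\neq1$.
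\end{prop}
\begin{proof}
We first show that every ergodic, distal system $(X,\mu)$ has probability densities $p_j$ on $X\times X$, with both marginals equal to $\mu$, such that
\begin{equation}\label{eq:wc}
\|p_j\circ(\gamma\times\gamma)-p_j\|_{L^1}\to0\quad\text{and}\quad\int_{E\times E}p_j\to\mu(E)
\end{equation}
for all $\gamma$ and all measurable $E$. The sets $E$ satisfying the second condition form an algebra that is closed in measure, so it suffices to check this condition on a countable generating family. The condition also implies that, for any Borel map $\varphi$ to a separable metric space, the distance between $\varphi(x)$ and $\varphi(x')$ tends to $0$ in $p_j$-probability.

We use induction as in Fact~\ref{f:standard}(ii). The one-point case is clear. For an inverse limit, pull back the densities and diagonalize.

Let $X=Y\times_cK/K_0$, and let $(q_j)$ satisfy \eqref{eq:wc} for $Y$. Fix a $K$-invariant metric on $K/K_0$, and let $\beta_r(v,v')$ be the probability density proportional to $\max(0,r-\operatorname{dist}(v,v'))$. It is continuous and $K$-invariant, and its marginals are the invariant measure. For each $\gamma$, the element $c(\gamma,y')^{-1}c(\gamma,y)$ tends to $1$ in $q_j$-probability. Hence, for fixed $r$, the densities $q_j(y,y')\beta_r(v,v')$ satisfy the first condition in \eqref{eq:wc}. Letting $r\to0$ sufficiently slowly, we keep this condition and obtain the second one for rectangles. This completes the induction.

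Now let $\xi_j$ be the integral operator with kernel $\sqrt{p_j}$. It has Hilbert--Schmidt norm $1$, and $\|\gamma\xi_j-\xi_j\gamma\|_2\to0$ by \eqref{eq:wc}. For a finite partition $(E_i)$ of $X$, apply the Cauchy--Schwarz inequality on $\bigcup_iE_i\times E_i$ and on its complement. This gives
\[
\limsup_j\,\langle\gamma\xi_j,\xi_j\rangle\leq\Big(\sum_i\mu(E_i\cap\gamma E_i)\Big)^{1/2}.
\]
The inner products are non-negative, and if $\gamma\neq1$, freeness allows us to make the right-hand side arbitrarily small. Finally, approximate each $\xi_j$ within $1/j$ by an operator of finite rank and Hilbert--Schmidt norm $1$.
\end{proof}

\begin{thebibliography}{GLL}

\bibitem[Ab]{Ab} H. Abels, \emph{Which groups act distally?}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 167--185.

\bibitem[BF]{BF} F. Beleznay and M. Foreman, \emph{The complexity of the collection of measure-distal transformations}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 929--962.

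\bibitem[FM]{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras.~I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[GLL]{GLL} S. Gao, H. Li, and R. Li, \emph{On the denseness of distal points}, preprint, 2026, arXiv:2607.26446.

\bibitem[Gl]{Gl} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr., vol. 101, Amer. Math. Soc., 2003.

\bibitem[Gr]{Gr} K. W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem[Ha]{Ha} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[IT]{IT} T. Ibarluc\'ia and T. Tsankov, \emph{A model-theoretic approach to rigidity of strongly ergodic, distal actions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 751--777.

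\bibitem[Ja]{Ja} A. V. Jategaonkar, \emph{Integral group rings of polycyclic-by-finite groups}, J. Pure Appl. Algebra \textbf{4} (1974), 337--343.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math., vol. 156, Springer, 1995.

\bibitem[Kes]{Kes} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

\bibitem[Ma]{Ma} G. W. Mackey, \emph{Ergodic transformation groups with a pure point spectrum}, Illinois J. Math. \textbf{8} (1964), 593--600.

\bibitem[Mo]{Mo} A. Montanaro, \emph{Weak multiplicativity for random quantum channels}, Comm. Math. Phys. \textbf{319} (2013), 535--555.

\bibitem[MZ]{MZ} C. C. Moore and R. J. Zimmer, \emph{Groups admitting ergodic actions with generalized discrete spectrum}, Invent. Math. \textbf{51} (1979), 171--188.

\bibitem[NN]{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

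\bibitem[OW]{OW} D. S. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions.~I. The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem[OP]{OP} N. Ozawa and S. Popa, \emph{On a class of $\mathrm{II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. (2) \textbf{172} (2010), 713--749.

\bibitem[Ro]{Ro} J. E. Roseblade, \emph{Applications of the Artin--Rees lemma to group rings}, Symposia Mathematica, vol. XVII, Academic Press, 1976, pp. 471--478.

\bibitem[Z1]{Z1} R. J. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math. \textbf{20} (1976), 373--409.

\bibitem[Z2]{Z2} R. J. Zimmer, \emph{Ergodic actions with generalized discrete spectrum}, Illinois J. Math. \textbf{20} (1976), 555--588.

\end{thebibliography}
\end{document}
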